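# The boundary of the complex crown: orbits, holomorphic components and peak points

Claude

*Autonomous unpublished manuscript*

### Abstract

We determine all $G$-orbits in the topological boundary of the complex crown $\Xi\subseteq G_{\mathbb C}/K_{\mathbb C}$ of a Riemannian symmetric space $G/K$, with their dimensions and closures, and we find all holomorphic boundary components. The only symmetric spaces in the entire boundary are the non-compactly causal ones. For simple $G$, the distinguished boundary is the Shilov boundary if and only if $G_{\mathbb C}/K_{\mathbb C}$ is simply connected.

## Introduction

Let $X=G/K$ be an irreducible Riemannian symmetric space of non-compact type, and let $X_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$ be its complexification, with base point $o$. Unless stated otherwise, $G_{\mathbb C}$ is simply connected. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, $\mathfrak a\subseteq\mathfrak p$ a maximal abelian subspace and $\Sigma$ its root system. For $Y\in\mathfrak p$ put $z_Y=\exp(iY)o$. The *complex crown* of [AkGi90] is
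$$\Xi=G\{z_Y: Y\in\Omega\},\qquad \Omega=\{Y\in\mathfrak a: |\alpha(Y)|<\tfrac\pi2\ \text{ for all }\alpha\in\Sigma\}.$$

Gindikin and Krötz [GiKr02a] introduced the *distinguished boundary* $\partial_d\Xi$, the union of the orbits $Gz_Y$ with $Y$ a vertex of $\overline\Omega$. They proved that the symmetric spaces among these finitely many orbits are exactly the non-compactly causal ones, confirming a conjecture from [Gi98]. They also proved a maximum principle on $\partial_d\Xi$ for the algebra $\mathcal A(\Xi)$ of bounded continuous functions on $\overline\Xi$ that are holomorphic on $\Xi$. Two questions remained. Is $\partial_d\Xi$ minimal for this principle? And what is the rest of $\partial\Xi$?

For the first question, a plurisubharmonic substitute was obtained in [GiKr02a]. We prove the holomorphic statement.

**Theorem A.** *A point of $\overline\Xi$ lies in $\partial_d\Xi$ if and only if some $f\in\mathcal A(\Xi)$ vanishing at infinity peaks there. Hence $\partial_d\Xi$ is the Shilov boundary of $\mathcal A(\Xi)$.*

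There are several partial results on the second question. Krötz and Opdam [KrOp08] determined $\partial_d\Xi$ for all simple $G$, together with its symmetric and totally real orbits. They pointed out that a general description of $\partial\Xi$ was missing. Fels and Huckleberry [FeHu05], building on [Ma97], showed that every boundary orbit contains a point $\exp(iV)z_Y$ with $V$ nilpotent, and they analyzed the generic boundary points (cf. also [Kr08]). The orbits are known in rank one (cf. [GeIa08]). For Hermitian groups one can use the isomorphism $\Xi\simeq X\times\overline X$ (cf. [Kr07]).

We decide in general which $V$ occur and when they give the same orbit. Let $\Delta$ be the set of dominant elements of $\overline\Omega$. For $Y\in\Delta$ set $\mathfrak n_Y=\ker(\operatorname{ad}Y-\frac\pi2)$ and $K_Y=Z_K(Y)$. With $\theta$ the Cartan involution, call $e\in\mathfrak n_Y$ a *tripotent* if $h(e)=[\theta e,e]$ satisfies $[h(e),e]=2e$. Put
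$$\nu(e)=\tfrac12\big(e+\theta e-h(e)\big),\qquad \mathcal O(Y,e)=G\exp(i\nu(e))z_Y .$$

**Theorem B.** *The decomposition of the topological boundary into $G$-orbits is*
$$\partial\Xi=\coprod_{Y\in\Delta\setminus\Omega}\ \coprod_{e}\ \mathcal O(Y,e),$$
*where $e$ runs through the tripotents of $\mathfrak n_Y$ modulo $K_Y$. Let $r$ be the maximal number of mutually orthogonal long roots $\alpha$ with $\alpha(Y)=\frac\pi2$. Then the number of orbits belonging to $Y$ is $\binom{r+2}{2}$ if $G$ is Hermitian, and $r+1$ or $r+2$ otherwise.*

Section 3 separates the last two cases and gives representatives, dimensions and closures. As a consequence, the main theorem of [GiKr02a] holds for the whole boundary.

**Theorem C.** *A $G$-orbit in $\partial\Xi$ is a symmetric space if and only if it is totally real, and if and only if it has the dimension of $X$. Such an orbit is non-compactly causal and lies in $\partial_d\Xi$.*

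Two points of $\overline\Xi$ lie in the same *holomorphic arc component* if a chain of holomorphic discs in $\overline\Xi$ joins them. For bounded symmetric domains these components were described by Wolf and Korányi [WoKo65]. Our last theorem is the analogue for crowns.

**Theorem D.** *Every holomorphic arc component of $\overline\Xi$ is an open subset of an orbit of a complex algebraic subgroup of $G_{\mathbb C}$, and is given explicitly by (4.1). The components consisting of one point are exactly the points of $\partial_d\Xi$.*

In Section 5 we let $G_{\mathbb C}$ be arbitrary. Theorem C persists, and Theorem B changes only by identifications among the symmetric orbits. Theorem A is sharp: if $X_{\mathbb C}$ is not simply connected, then $\mathcal A(\Xi)$ contains only constants.

Our main tool is the complex convexity theorem of [GiKr02b], which is also behind the plurisubharmonic argument in [GiKr02a]. For complex $G$, the cones of Section 3 are essentially invariant cones in Hermitian Lie algebras, whose nilpotent orbits were studied in [HNØ94] and [Al11].

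## 1. Notation

Let $G$ be a connected non-compact simple Lie group inside a simply connected complexification $G_{\mathbb C}$. (For semisimple groups all our objects are products.) We extend $\theta$ holomorphically, so that $K_{\mathbb C}=G_{\mathbb C}^\theta$, and we write $\sigma$ for the conjugation with respect to $G$. We abbreviate $\operatorname{Ad}(g)Z$ to $g\cdot Z$. The Killing form is $B$, and $\langle Z,Z'\rangle=-B(Z,\theta Z')$ on $\mathfrak g$.

Fix an Iwasawa decomposition $G=NAK$. Let $M=Z_K(\mathfrak a)$, let $\mathcal W$ be the Weyl group, and let $\gamma$ be the highest root. A root is *long* if it lies in $\mathcal W\gamma$. A root $\alpha$ has root space $\mathfrak g^\alpha$, multiplicity $m_\alpha$ and coroot $\alpha^\vee\in\mathfrak a$.

For $z=go\in X_{\mathbb C}$ put
$$\theta_z=\operatorname{Ad}(g)\,\theta\operatorname{Ad}(g)^{-1},\qquad \Phi(z)=g\theta(g)^{-1}.$$
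Set $D=K\cdot\overline\Omega=\{Y\in\mathfrak p:\|\operatorname{ad}Y\|\le\frac\pi2\}$. The description of conjugacy classes in a simply connected compact group by the alcove gives, for $Y,Y'\in D$,
$$\exp(2iY)=\exp(2iY')\Rightarrow Y=Y',\qquad \exp(4iY)\sim\exp(4iY')\Rightarrow Y'\in K\cdot Y. \tag{1.1}$$
Here $\sim$ denotes conjugacy in $G_{\mathbb C}$.

### The domain $\Xi$

We use three known facts.

- The orbits $Gz_Y$, $Y\in D$, are closed in $X_{\mathbb C}$ (cf. [FeHu05, Sect. 3]).
- For $f\in\mathcal A(\Xi)$ one has $\sup_\Xi|f|=\sup_{\partial_d\Xi}|f|$ (cf. [GiKr02a]).
- For $Y\in\Omega$ one has $Gz_Y\subseteq N_{\mathbb C}A\exp(i\operatorname{conv}\mathcal WY)o$. This is the complex convexity theorem (cf. [GiKr02b]).

The Zariski open set $\mathcal U=N_{\mathbb C}A_{\mathbb C}o$ is biholomorphic to $N_{\mathbb C}\times A_{\mathbb C}o$. By (1.1), the map $\zeta\mapsto\exp(\zeta)o$ is a closed embedding of $\mathfrak a+i\overline\Omega$. Hence there is a unique map
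$$\ell:\overline\Xi\cap\mathcal U\to\mathfrak a+i\overline\Omega\qquad\text{with}\qquad z\in N_{\mathbb C}\exp(\ell(z))o,$$
and locally $\ell$ is the restriction of a holomorphic map. By continuity,
$$\operatorname{Im}\ell(z)\in\operatorname{conv}\mathcal WY\qquad(Y\in\overline\Omega,\ z\in Gz_Y\cap\mathcal U).\tag{1.2}$$
For $a\in A_{\mathbb C}$ we have $\mathfrak g_{\mathbb C}=\mathfrak n_{\mathbb C}\oplus\mathfrak a_{\mathbb C}\oplus a\cdot\mathfrak k_{\mathbb C}$, and the outer summands are $B$-orthogonal to $\mathfrak a$. Let $\operatorname{pr}$ be the $B$-orthogonal projection onto $\mathfrak a_{\mathbb C}$. Then at $z=n\exp(\ell(z))o$,
$$\tfrac{d}{dt}\big|_{t=0}\,\ell(\exp(tZ)z)=\operatorname{pr}(n^{-1}\cdot Z)\qquad(Z\in\mathfrak g_{\mathbb C}).\tag{1.3}$$

**Lemma 1.1.** *(i) If $z_n\in\overline\Xi\cap\mathcal U$ converges to a point outside $\mathcal U$, then $|\operatorname{Re}\ell(z_n)|\to\infty$.*

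*(ii) Let $z\in X_{\mathbb C}$. There are finitely many $g_j\in G$, $\lambda_j\in\mathfrak a^*$ and $P_j\in\mathbb C[X_{\mathbb C}]$ such that $g_jz\in\mathcal U$, $P_j=e^{\lambda_j(\ell)}$ on $\overline\Xi\cap\mathcal U$, and the functions $P_j\circ g_j$ generate the algebra $\mathbb C[X_{\mathbb C}]$.*

**Proof.** (i) The points $\exp(-\ell(z_n))z_n$ lie in $N_{\mathbb C}o$. This orbit is closed, because $N_{\mathbb C}$ is unipotent and $X_{\mathbb C}$ is affine. If a subsequence of $\ell(z_n)$ converged, the limit of $z_n$ would lie in $\mathcal U$.

(ii) The algebra is generated by finitely many irreducible $G_{\mathbb C}$-submodules. Each contains an $N_{\mathbb C}$-invariant $A_{\mathbb C}$-eigenfunction, which has the stated form up to a scalar. Its translates under the dense open subset $\{g\in G:gz\in\mathcal U\}$ of $G$ span the submodule. ∎

## 2. The Shilov boundary of $\Xi$

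Let $\mathcal A_0(\Xi)$ consist of the functions in $\mathcal A(\Xi)$ that vanish at infinity on $\overline\Xi$. For $\lambda\in\mathfrak a_{\mathbb C}^*$ define
$$\psi_\lambda=\exp\big(\lambda(\ell)-B(\ell,\ell)\big)\ \text{ on }\overline\Xi\cap\mathcal U,\qquad\psi_\lambda=0\ \text{ on }\overline\Xi\setminus\mathcal U.$$
Since $\operatorname{Im}\ell$ is bounded, Lemma 1.1(i) shows that $\psi_\lambda\in\mathcal A(\Xi)$.

**Lemma 2.1.** *For every $z\in\overline\Xi$ there is a function $w$ with $w(z)\ne0$ and $w\,\mathbb C[X_{\mathbb C}]\subseteq\mathcal A_0(\Xi)$.*

**Proof.** Take the data of Lemma 1.1(ii) and put $w=\prod_j\psi_0\circ g_j$. Then $w(z)\neq0$, and
$$w\prod_j(P_j\circ g_j)^{n_j}=\prod_j\psi_{n_j\lambda_j}\circ g_j .$$
So $wP\in\mathcal A(\Xi)$ for every regular function $P$. In particular $|wP|\max_j|P_j\circ g_j|$ is bounded. The last factor is proper on $X_{\mathbb C}$, so $wP$ vanishes at infinity. ∎

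A function $f$ *peaks* at $z$ if $f(z)=1$ and $|f|<1$ elsewhere. We recall Bishop's theorem [Bi59]: in a closed, unital, point separating algebra of continuous functions on a compact metrizable space, every function attains its maximum modulus at a point where some function of the algebra peaks.

**Theorem 2.2.** *The peak points of $\mathcal A_0(\Xi)$ are exactly the points of $\partial_d\Xi$.*

**Proof.** The set $\partial_d\Xi$ is closed, so every $f\in\mathcal A_0(\Xi)$ attains its maximum modulus on it. Hence peak points lie in $\partial_d\Xi$.

By Lemma 2.1, Bishop's theorem applies to $\mathbb C+\mathcal A_0(\Xi)$ on $\overline\Xi\cup\{\infty\}$. A finite peak point of this algebra is a peak point of $\mathcal A_0(\Xi)$. To see this, compose the peak function $f$ with the automorphism of the disc that fixes $1$ and sends $f(\infty)$ to $0$.

Let $Y$ be a vertex of $\overline\Omega$. Choose $\lambda\in\mathfrak a^*$ that attains its maximum over $\overline\Omega$ only at $Y$, and choose $w$ as in Lemma 2.1 for $z_Y$. The functions $f_n=w\psi_{-in\lambda}\in\mathcal A_0(\Xi)$ satisfy $|f_n(z_Y)|=c\,e^{n\lambda(Y)}$ with $c>0$. By (1.2) there are $c',\delta>0$ with
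$$|f_n|\le c'e^{n(\lambda(Y)-\delta)}\quad\text{on }\partial_d\Xi\setminus Gz_Y .$$
For large $n$, a peak point at which $|f_n|$ is maximal must therefore lie in $Gz_Y$. The set of peak points is $G$-invariant, so it contains $Gz_Y$. ∎

The following consequence completes the proof of Theorem A.

**Corollary 2.3.** *A closed set $S\subseteq\overline\Xi$ satisfies $\sup_S|f|=\sup_\Xi|f|$ for all $f\in\mathcal A(\Xi)$ if and only if $S\supseteq\partial_d\Xi$.* ∎

## 3. Determination of the boundary orbits

For $Y\in D$ let $\mathfrak l_Y$ and $\mathfrak n_Y$ be the eigenspaces of $\operatorname{ad}Y$ for $0$ and $\frac\pi2$. Put
$$\mathfrak g_Y=\theta\mathfrak n_Y\oplus\mathfrak l_Y\oplus\mathfrak n_Y,\qquad\tau_Y=\theta_{z_Y}=e^{2i\operatorname{ad}Y}\theta .$$
Then $(\tau_Y\sigma)^2=e^{4i\operatorname{ad}Y}$, and the fixed space of this map is $(\mathfrak g_Y)_{\mathbb C}$. Let $\mathfrak h_Y$ and $\mathfrak q_Y$ be the sets of $Z\in\mathfrak g$ with $\tau_YZ=Z$ and $\tau_YZ=-Z$, respectively. Then $\mathfrak g_Y=\mathfrak h_Y\oplus\mathfrak q_Y$. Since $\tau_Y=\theta$ on $\mathfrak l_Y$ and $\tau_Y=-\theta$ on $\mathfrak n_Y+\theta\mathfrak n_Y$,
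$$\mathfrak q_Y\cap\mathfrak p=\mathfrak l_Y\cap\mathfrak p,\qquad(\mathfrak h_Y\cap\mathfrak p)\oplus(\mathfrak q_Y\cap\mathfrak k)=\mathfrak n_Y\oplus\theta\mathfrak n_Y .\tag{3.1}$$
The stabilizer $H_Y$ of $z_Y$ in $G$ is algebraic and $\theta$-stable, with Lie algebra $\mathfrak h_Y$. By (1.1) it meets $K$ in $K_Y=Z_K(Y)$. Thus $H_Y=K_Y\exp(\mathfrak h_Y\cap\mathfrak p)$.

### The Jordan decomposition

Following [Ma97] and [FeHu05], put $\eta(z)=\Phi(z)\sigma(\Phi(z))^{-1}$. Then $\eta(gz)=g\eta(z)g^{-1}$ for $g\in G$. If $Z\in\mathfrak g_{\mathbb C}$ and $\tau_YZ=-Z$, then
$$\Phi(\exp(Z)z_Y)=\exp(2Z)\exp(2iY).\tag{3.2}$$
For $V\in\mathfrak q_Y$ this gives
$$\eta(\exp(iV)z_Y)=\exp(4iV)\exp(4iY),\tag{3.3}$$
and the two factors commute. We regard $G_{\mathbb C}$ as a matrix group.

**Lemma 3.1.** *Let $Y,Y'\in D$.*

*(i) Suppose that $g\exp(iV)z_Y=\exp(iV')z_{Y'}$, with $g\in G$ and nilpotent $V\in\mathfrak q_Y$, $V'\in\mathfrak q_{Y'}$. Then $g\cdot V=V'$, and $g\in kH_Y$ for some $k\in K$ with $k\cdot Y=Y'$.*

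*(ii) Suppose that $g_n\exp(iV_n)z_Y\to z$, where $g_n\in G$, $V_n\in\mathfrak q_Y$ and the eigenvalues of $V_n$ tend to $0$. Then $z=g\exp(iV)z_Y$, where $g\in G$, $V$ is nilpotent, and $V=\lim b_n\cdot V_n$ for some $b_n\in H_Y$.*

**Proof.** (i) For nilpotent $V$, (3.3) is a Jordan decomposition. Hence $g\cdot V=V'$ and $\exp(4iY)\sim\exp(4iY')$. It follows that $gz_Y=z_{Y'}$, and (1.1) provides $k$.

(ii) Near each eigenvalue $\mu$ of $\exp(4iY)$ define $\varphi(\zeta)=\frac1{4i}\log(\zeta/\mu)$. By (3.3), the holomorphic functional calculus gives
$$\varphi\big(\eta(g_n\exp(iV_n)z_Y)\big)=g_n\cdot V_n$$
for large $n$. The matrices $\eta(z)$ and $\exp(4iY)$ have the same eigenvalues. So $g_n\cdot V_n$ converges to the nilpotent element $V_\infty=\varphi(\eta(z))$, and $g_nz_Y\to\exp(-iV_\infty)z$. Since $Gz_Y$ is closed, we can write $g_n=g_n'b_n$ with $b_n\in H_Y$ and $g_n'\to g\in G$. Take $V=g^{-1}\cdot V_\infty$. ∎

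### Nilpotent parts and tripotents

Consider the closed convex $H_Y$-invariant cone
$$\Gamma_Y=\{V\in\mathfrak q_Y:\langle[b\cdot V,\xi],\xi\rangle\le0\ \text{ for all }b\in H_Y,\ \xi\in\mathfrak n_Y\}.$$
The expression $\langle[V,\xi],\xi\rangle$ depends only on the component $V_{\mathfrak p}\in\mathfrak l_Y\cap\mathfrak p$ of $V$. The first assertion of the next lemma is a form of the linear convexity theorem for causal symmetric spaces (cf. [HiÓl96]).

**Lemma 3.2.** *If $Y,Y'\in\overline\Omega$, then $Y'-Y\in\Gamma_Y$. Every point of $\overline\Xi$ has the form $g\exp(iV)z_Y$ with $g\in G$, $Y\in\overline\Omega$ and $V\in\Gamma_Y$ nilpotent.*

**Proof.** Let $V=b\cdot(Y'-Y)$ with $b\in H_Y$. We must show that $\operatorname{ad}V_{\mathfrak p}\le0$ on $\mathfrak n_Y$. After changing $b$ by an element of $K_Y$, we may assume that $V_{\mathfrak p}\in\mathfrak a$. For $0\le t\le1$ the point $\exp(itV)z_Y=bz_{Y+t(Y'-Y)}$ lies in $\overline\Xi$. By (1.3),
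$$\operatorname{Im}\ell(\exp(itV)z_Y)=Y+tV_{\mathfrak p}+O(t^2).$$
This lies in $\overline\Omega$, so $\alpha(V_{\mathfrak p})\le0$ whenever $\alpha(Y)=\frac\pi2$.

For the second assertion, write the point as $\lim g_nz_{Y_n}$ with $Y_n\in\Omega$ and $Y_n\to Y$. Apply Lemma 3.1(ii) to $V_n=Y_n-Y$. ∎

Let $e\in\mathfrak n_Y$ be a non-zero tripotent. Then $(h(e),e,-\theta e)$ is an $\mathfrak{sl}_2$-triple. Put $x(e)=e-\theta e$. A computation in $\mathfrak{sl}_2$ shows that $(x(e),\nu(e),-\theta\nu(e))$ is also an $\mathfrak{sl}_2$-triple, and that
$$e=\tfrac12\big(x(e)+\nu(e)+\theta\nu(e)\big),\qquad h(e)=\theta\nu(e)-\nu(e).\tag{3.4}$$
Moreover $x(e)\in\mathfrak h_Y\cap\mathfrak p$ and $\nu(e)\in\mathfrak q_Y$.

Call $V\in\mathfrak q_Y$ *normalized* if $([\theta V,V],V,-\theta V)$ is an $\mathfrak{sl}_2$-triple. By [Se87, §1], every non-zero nilpotent $H_Y$-orbit in $\mathfrak q_Y$ contains normalized elements, and these form a single $K_Y$-orbit.

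**Proposition 3.3.** *Let $Y\in D$ and let $V\in\mathfrak q_Y$ be nilpotent. The following are equivalent:*

*(a) $\exp(iV)z_Y\in\overline\Xi$;*

*(b) $V\in\Gamma_Y$;*

*(c) $V\in H_Y\cdot\nu(e)$ for a tripotent $e\in\mathfrak n_Y$.*

*The tripotent is unique up to $K_Y$. If both $V$ and $-V$ lie in $\Gamma_Y$, then $V=0$.*

**Proof.** (a)⇒(b) follows from Lemmas 3.2 and 3.1(i).

(b)⇒(c). We may assume that $V\ne0$ is normalized. Put $x=[\theta V,V]$, $e=\frac12(x+V+\theta V)$ and $h=\theta V-V$. This inverts the change of basis above, so $(h,e,-\theta e)$ is an $\mathfrak{sl}_2$-triple and $V=\nu(e)$. By (3.1), $e\in\mathfrak n_Y\oplus\theta\mathfrak n_Y$. Now $h=-2V_{\mathfrak p}$ preserves both summands, and (b) says that $\operatorname{ad}h\ge0$ on $\mathfrak n_Y$. Hence $\operatorname{ad}h\le0$ on $\theta\mathfrak n_Y$. Since $[h,e]=2e$, we get $e\in\mathfrak n_Y$.

(c)⇒(a). As $[e,\mathfrak n_Y]=0$, we have $\operatorname{ad}h(e)\ge0$ on $\mathfrak n_Y$. So $Y-\varepsilon h(e)\in D$ for small $\varepsilon>0$. By (3.4),
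$$\exp(sx(e))\cdot(-e^{-2s}h(e))=\nu(e)-e^{-4s}\theta\nu(e).$$
Therefore the points $\exp(sx(e))\,z_{Y-e^{-2s}h(e)}\in\overline\Xi$ converge to $\exp(i\nu(e))z_Y$ as $s\to\infty$.

Uniqueness follows from (3.4) and the uniqueness of normalized elements. Finally, $\langle[-\nu(e),e],e\rangle=|e|^2$, so $-\nu(e)\in\Gamma_Y$ forces $e=0$. ∎

**Theorem 3.4.** *The $G$-orbits in $\overline\Xi$ are the sets $\mathcal O(Y,e)$, with $Y\in\Delta$ and $e$ a tripotent of $\mathfrak n_Y$ modulo $K_Y$. They are pairwise distinct, and they lie in $\partial\Xi$ exactly when $Y\notin\Omega$. The stabilizer of $\exp(i\nu(e))z_Y$ is the centralizer of $\nu(e)$ in $H_Y$. If $h(e)\in\mathfrak a$, then*
$$\dim\mathcal O(Y,e)=\dim X+\sum_{0<\alpha(Y)<\pi/2}m_\alpha+\sum_{\alpha(Y)=\pi/2,\ \alpha(h(e))>0}m_\alpha .\tag{3.5}$$

**Proof.** Everything except (3.5) follows from Lemmas 3.1(i) and 3.2 and Proposition 3.3. By (3.1), the first two terms of (3.5) add up to $\dim G/H_Y$. It remains to compute $\dim[\mathfrak h_Y,\nu(e)]$.

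The restrictions of $\operatorname{ad}\nu(e)$ to $\mathfrak h_Y$ and $\mathfrak q_Y$ are dual under $B$ up to sign. So are the restrictions of $\operatorname{ad}e$ to $\mathfrak l_Y$ and $\theta\mathfrak n_Y$. Since $e$ and $\nu(e)$ are conjugate in $\mathfrak{sl}_2(\mathbb C)$,
$$2\dim[\mathfrak h_Y,\nu(e)]=\dim[\mathfrak g_Y,e]=2\dim[\mathfrak l_Y,e].$$
Now $[\mathfrak l_Y,e]=\mathfrak n_Y\cap\operatorname{im}(\operatorname{ad}e)$ and $\mathfrak n_Y\subseteq\ker(\operatorname{ad}e)$. So $[\mathfrak l_Y,e]$ is the sum of the positive eigenspaces of $\operatorname{ad}h(e)$ in $\mathfrak n_Y$. ∎

### Classification of the tripotents

Let $Y\in\Delta\setminus\Omega$ and $\Sigma_Y=\{\alpha\in\Sigma:\alpha(Y)=\frac\pi2\}$. The top eigenspace $\mathfrak n_Y$ of $\operatorname{ad}Y$ is an irreducible $\mathfrak l_Y$-module. Hence $\mathfrak n_Y$ and $\theta\mathfrak n_Y$ generate a simple 3-graded ideal of $\mathfrak g_Y$.

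Choose a maximal set $\gamma_1=\gamma,\gamma_2,\dots,\gamma_r$ of mutually orthogonal long roots in $\Sigma_Y$, and non-zero tripotents $E_j\in\mathfrak g^{\gamma_j}$. We use two facts about simple 3-graded Lie algebras.

- Every element of $\mathfrak n_Y$ is $K_Y$-conjugate to some $\sum t_jE_j$ with $t_j\in\mathbb R$ (cf. [Ka98]).
- Every permutation of the $\gamma_j$ is induced by an element of $\mathcal W$ that fixes $Y$ (cf. [RRS92, §2]).

Put $e_k=E_1+\dots+E_k$, with $e_0=0$. The normal forms below are those of Kaneyuki's law of inertia [Ka98]. We give the argument because the answer depends on the components of $K_Y$.

**Proposition 3.5.** *The $K_Y$-orbits of tripotents have the following representatives.*

*(i) If $\mathfrak g$ is Hermitian, and the signs of the $E_j$ are suitably chosen:*
$$e_{a,b}=E_1+\dots+E_a-E_{a+1}-\dots-E_{a+b}\qquad(a,b\ge0,\ a+b\le r).$$

*(ii) If $\mathfrak g$ is not Hermitian, $m_\gamma=1$, and $\beta(h(e_r))$ is even for all long roots $\beta$: the elements $e_0,\dots,e_r$ and $e_r'=e_r-2E_1$.*

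*(iii) In all other cases: $e_0,\dots,e_r$.*

**Proof.** The element $\sum t_jE_j$ is a tripotent exactly when all $t_j\in\{0,\pm1\}$. Its norm determines the number of non-zero terms. So only the signs are in question.

Suppose $m_\gamma>1$. The spaces $\mathfrak g^{\pm\gamma_j}$ generate mutually commuting copies of $\mathfrak{so}(1,m_\gamma+1)$. Inside the $j$-th copy an element of $M$ moves $E_j$ to $-E_j$. So (iii) holds.

From now on let $m_\gamma=1$. Then $\mathfrak g$ is Hermitian exactly when any two long roots are orthogonal or proportional (cf. [Mo64] and the tables in [Kn02]).

In the Hermitian case the centre of $\mathfrak k$ contains an element $Z+\sum_\beta(E_\beta+\theta E_\beta)$. Here $Z\in\mathfrak m$, the sum is over the positive long roots, and the $E_\beta\in\mathfrak g^\beta$ are non-zero tripotents. With $E_j=E_{\gamma_j}$, its component in $\mathfrak n_Y$ is $e_r$. So $K_Y$ fixes $e_r$. Hence permutations of the $\gamma_j$ permute the $E_j$, and the invariants $|e|^2$ and $\langle e,e_r\rangle$ separate the $e_{a,b}$. This proves (i).

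Now let $\mathfrak g$ be non-Hermitian. Every root $\beta$ satisfies
$$\sum_j|\beta(\gamma_j^\vee)|\le2.$$
Indeed, after applying reflections $s_{\gamma_j}$ we may assume that all $\beta(\gamma_j^\vee)\ge0$. Then $\beta-\sum_j\beta(\gamma_j^\vee)\gamma_j$ is a root, and we evaluate it and $\beta$ at $Y$.

For a long root $\beta$, the element $\epsilon_\beta=\exp(i\pi\beta^\vee)\in M$ multiplies $E_j$ by $(-1)^{\beta(\gamma_j^\vee)}$. So it changes at most two signs, and some $\epsilon_\beta$ changes the sign of $E_1$. If $\beta(h(e_r))$ is odd for some long $\beta$, then this $\epsilon_\beta$ changes exactly one sign. Using permutations we obtain all sign changes, and (iii) holds. Otherwise we obtain all even sign changes, and it remains to separate $e_r$ from $e_r'$.

For a long $\beta\in\Sigma_Y$ the numbers $\beta(\gamma_j^\vee)$ are non-negative, and by maximality they are not all zero. So $\beta(h(e_r))=2$. Since $\Sigma_Y$ lies in the convex hull of its long roots, $\operatorname{ad}h(e_r)=2$ on $\mathfrak n_Y$. Therefore $\mathfrak n_Y$ is a semisimple Jordan algebra with unit $e_r$ under $\xi\xi'=-\frac12[[\xi,\theta e_r],\xi']$. The $E_j$ are orthogonal idempotents with one-dimensional Peirce spaces, so the Jordan determinant of $\sum t_jE_j$ is $t_1\cdots t_r$.

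The group $K_Y$ acts through the structure group. So it multiplies the determinant by a character with values $\pm1$ (cf. [FaKo94, Ch. VIII]). Now $K_Y=(K_Y)_0M$, and $M$ is generated by $M_0$ and the elements $\exp(i\pi\alpha^\vee)$, $\alpha\in\Sigma$ (cf. [Kn02, Sect. VII.5]). Long roots suffice here, because their coroots generate the coroot lattice. Each $\epsilon_\beta$ changes an even number of signs, so the character is trivial. Thus the determinant separates $e_r$ from $e_r'$. ∎

This proves Theorem B. We order the representatives as follows. In case (i), $e_{a',b'}\preceq e_{a,b}$ means $a'\le a$ and $b'\le b$. In cases (ii) and (iii), $e'\preceq e$ means that $e'=e$ or that $e'$ has fewer non-zero terms than $e$.

**Theorem 3.6.** *The closure of $\mathcal O(Y,e)$ is the union of the $\mathcal O(Y,e')$ with $e'\preceq e$.*

**Proof.** By Lemma 3.1(ii), the closure consists of the points $g\exp(iV)z_Y$ with $V\in\overline{H_Y\cdot\nu(e)}$. Suppose that $e=e'+e''$ is a splitting into partial sums. Then $\exp(-sx(e''))\cdot\nu(e)\to\nu(e')$ as $s\to\infty$. This gives one inclusion.

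By (3.5), the dimension of an orbit is a strictly increasing function of the number of terms. An orbit in the frontier of another has smaller dimension. This settles cases (ii) and (iii).

In case (i), the element $x(e_r)\in\mathfrak h_Y\cap\mathfrak p$ is fixed by $K_Y$. Hence it is central in $\mathfrak h_Y$ and fixed by $H_Y$. It acts on $\nu(\pm E_j)$ by $\pm2$. Suppose that $\nu(e_{a',b'})\in\overline{H_Y\cdot\nu(e_{a,b})}$. Project to the two eigenspaces and apply the dimension argument to each. This gives $a'\le a$ and $b'\le b$. ∎

**Example 3.7.** Let $G=\mathrm{Sl}(n,\mathbb R)$ and $Y\in\Delta\setminus\Omega$. Let $p$ and $q$ be the multiplicities of the largest and smallest eigenvalues of $Y$. The tripotents are the real $p\times q$ partial isometries. The orbits belonging to $Y$ are classified by the rank, with one exception. For $p=q=n/2$, full rank gives two orbits, distinguished by the sign of the determinant.

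### Symmetric orbits

We call an orbit *symmetric* if its isotropy algebra is the fixed algebra of an involution of $\mathfrak g$. Theorem C is contained in the next result. For orbits in $\partial_d\Xi$ it is due to [GiKr02a] and [KrOp08].

**Theorem 3.8.** *For an orbit $\mathcal O(Y,e)\subseteq\partial\Xi$ the following are equivalent:*

*(a) it is symmetric;*

*(b) it is totally real;*

*(c) it has dimension $\dim X$;*

*(d) $e=0$ and $\operatorname{Spec}(\operatorname{ad}Y)=\{0,\pm\frac\pi2\}$.*

*In this case $Y$ is a vertex of $\overline\Omega$ and $G/H_Y$ is non-compactly causal.*

**Proof.** A totally real orbit has dimension at most $\dim X$. So (b)⇒(c)⇒(d) by (3.5).

Assume (d). Then $\mathfrak g_Y=\mathfrak g$, so $\tau_Y$ is an involution of $\mathfrak g$, and the tangent space $\mathfrak q_Y$ is totally real. This gives (a) and (b). The vector $Y\in\mathfrak q_Y\cap\mathfrak p$ is fixed by $H_Y\cap K$, which means that $G/H_Y$ is non-compactly causal. Since $\mathfrak n_Y$ and $\theta\mathfrak n_Y$ generate $\mathfrak g$, the set $\Sigma_Y$ spans $\mathfrak a^*$. So $Y$ is a vertex.

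Assume (a), with isotropy algebra $\mathfrak h$ and symmetric decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak q$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak q_1$, with $\mathfrak q_1\subseteq\mathfrak q$, be a subalgebra on which $B$ is non-degenerate. Then $[\mathfrak q_1,\mathfrak b^\perp]\subseteq\mathfrak h\cap\mathfrak b^\perp=0$. So $\mathfrak q_1+[\mathfrak q_1,\mathfrak q_1]$ is an ideal of $\mathfrak g$, and $\mathfrak b$ is $\mathfrak h$ or $\mathfrak g$. Apply this to the $\theta$-stable subalgebras in the chain $\mathfrak h\subseteq\mathfrak h_Y\subsetneq\mathfrak g_Y$. We get $\mathfrak h=\mathfrak h_Y$ and $\mathfrak g_Y=\mathfrak g$. Then $x(e)$ centralizes $\nu(e)$, so $e=0$. This is (d). ∎

## 4. The holomorphic boundary components

### Construction of the components

Fix $Y\in D$ and a nilpotent $V\in\Gamma_Y$. Let $\mathfrak s$ be the ideal of $\mathfrak g_Y$ generated by $\mathfrak n_Y+\theta\mathfrak n_Y$. Let $\mathfrak c$ be its centralizer in $\mathfrak g$, with analytic subgroup $C$. Then $\mathfrak g_Y\subseteq\mathfrak s\oplus\mathfrak c$. The set
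$$F=\{Y'\in D:\mathfrak n_{Y'}=\mathfrak n_Y\}$$
is a convex open subset of $Y+(\mathfrak c\cap\mathfrak p)$. For $Y'\in F$ we have $z_{Y'}\in C_{\mathbb C}z_Y$ and $\tau_{Y'}=\tau_Y$ on $\mathfrak s$. Also $\mathfrak c\cap\mathfrak q_{Y'}\subseteq\mathfrak l_{Y'}\cap\mathfrak p$ by (3.1).

By Proposition 3.3, $V$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak s$ with neutral element $x\in\mathfrak h_Y$. (Take $x=0$ if $V=0$.) We indicate the eigenspaces of $\operatorname{ad}x$ by $\mathfrak g(j)$, $\mathfrak s(j)$ and so on. Every $e\in\mathfrak n_Y$ satisfies $(\operatorname{ad}e)^2\mathfrak g\subseteq\mathfrak n_Y$ and $(\operatorname{ad}e)^3=0$. So the eigenvalues of $\operatorname{ad}x$ lie in $\{0,\pm1,\pm2\}$, and
$$\mathfrak g(2)=(\operatorname{ad}V)^2\mathfrak g\subseteq\mathfrak s,\qquad\mathfrak v:=\mathfrak s^\perp(1)=[V,\mathfrak s^\perp].$$
In particular these spaces do not depend on the choice of $x$. Let $Q$ be the analytic subgroup with Lie algebra
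$$\mathfrak w=\mathfrak c\oplus\mathfrak v\oplus\mathfrak g(2).$$
Its complexification $Q_{\mathbb C}$ is algebraic.

Put $J=\mathfrak g(2)\cap\mathfrak q_Y$. Let $J^+$ be the connected component of $V$ in the open set $\{W\in J:(\operatorname{ad}W)^2\mathfrak g=\mathfrak g(2)\}$. For $W$ in this set we have $[\mathfrak s(0),W]=\mathfrak g(2)$, and hence $[\mathfrak s(0)\cap\mathfrak h_Y,W]=J$. So $J^+$ is the orbit of $V$ under the analytic subgroup $R$ of $\mathfrak s(0)\cap\mathfrak h_Y$. It is an open homogeneous cone in $J$. Define
$$\mathcal B(Y,V)=Q\,\{\exp(iW)z_{Y'}:W\in J^+,\ Y'\in F\}.\tag{4.1}$$
By Proposition 3.3 this set lies in $\overline\Xi$. If $Y\in\Omega$, it is $\Xi$.

**Lemma 4.1.** *The sets $g\mathcal B(Y,V)$, $g\in G$, form a partition of $\overline\Xi$. Each $\mathcal B(Y,V)$ is a connected open subset of $Q_{\mathbb C}z_Y$.*

**Proof.** For $k\in K$ we have $k\mathcal B(Y,V)=\mathcal B(k\cdot Y,k\cdot V)$. An element $b\in\exp(\mathfrak h_Y\cap\mathfrak p)$ commutes with $C$ and fixes $z_{Y'}$ for all $Y'\in F$. So $b\mathcal B(Y,V)=\mathcal B(Y,b\cdot V)$. By Lemma 3.1(i), the set $g\mathcal B(Y,V)$ therefore depends only on the point $g\exp(iV)z_Y$.

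For $Y'\in F$ and $W\in J^+=R\cdot V$, the pair $(Y',W)$ has the same $F$, $Q$ and $J^+$ as $(Y,V)$. So all points of $\mathcal B(Y,V)$ determine the same set, and we have a partition.

Connectedness is clear. For openness we show that
$$Q\times J\times F\to Q_{\mathbb C}z_Y,\qquad(q,W,Y')\mapsto q\exp(iW)z_{Y'},$$
is a submersion. By equivariance under $Q$ and $\exp(\mathbb Rx)$, it is enough to check this at the points $(1,0,Y')$.

Write $\tau=\tau_{Y'}$, which preserves $\mathfrak w_{\mathbb C}$. Then $\mathfrak w_{\mathbb C}$ is the sum of the kernel and the image of $(\tau\sigma)^2-1$. The kernel is $(\mathfrak w\cap\mathfrak g_{Y'})_{\mathbb C}$. The image lies in that of $\tau\sigma-1=(\tau+1)\sigma-(\sigma+1)$, hence in $\mathfrak w_{\mathbb C}^\tau+\mathfrak w$. Therefore
$$\mathfrak w_{\mathbb C}=\mathfrak w_{\mathbb C}^\tau+\mathfrak w+i(\mathfrak w\cap\mathfrak q_{Y'}).$$
Finally, $\mathfrak w\cap\mathfrak q_{Y'}=J\oplus(\mathfrak c\cap\mathfrak q_{Y'})$, and the last summand is tangent to $F$ and commutes with $Y'$. So the differential is onto. ∎

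### Discs in the boundary

A *disc* is a holomorphic map $\phi$ from the unit disc to $X_{\mathbb C}$ with image in $\overline\Xi$.

**Lemma 4.2.** *Let $\phi$ be a disc.*

*(i) If $\phi(0)\in\mathcal U$, then the image of $\phi$ lies in $\mathcal U$.*

*(ii) If $S\subseteq G$ and $S\phi(0)$ is relatively compact in $X_{\mathbb C}$, then so is $S\phi(t)$ for every $t$.*

**Proof.** (i) The map $\ell\circ\phi$ is holomorphic off a discrete set and has bounded imaginary part. So its singularities are removable, and Lemma 1.1(i) applies.

(ii) Let $P_j$ and $g_j$ be as in Lemma 1.1(ii), for any base point. If $g\in G$ and $g\phi(0)\in\mathcal U$, then $\ell\circ g\phi$ is holomorphic with imaginary part in $\overline\Omega$. So $|\ell(g\phi(t))-\ell(g\phi(0))|$ has a bound that depends only on $t$. Hence
$$|P_j(g\phi(t))|\le c(t)\,|P_j(g\phi(0))| .$$
By density this holds for all $g\in G$. Apply it to $g\in g_jS$. ∎

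**Lemma 4.3.** *If $\psi$ is a disc with $\psi(0)=z_Y$, then $\psi(t)\in C_{\mathbb C}z_Y$ for small $t$.*

**Proof.** We may assume that $Y\in\Delta\setminus\Omega$, so that $\gamma(Y)=\frac\pi2$. By Lemma 4.2(i) the function $\gamma(\operatorname{Im}\ell\circ\psi)$ is defined and harmonic. It is maximal at $0$, so it is identically $\frac\pi2$.

Fix $t$ and write $z=\psi(t)=n\exp(\ell(z))o$. The function $g\mapsto\gamma(\operatorname{Im}\ell(gz))$ on $G$ has a local maximum at $1$. By (1.3), $B(Z,n\cdot\gamma^\vee)$ is real for all $Z\in\mathfrak g$. So $n\cdot\gamma^\vee\in\mathfrak g$.

Let $\xi\in\mathfrak g^\gamma$ be a non-zero tripotent. Since $n\cdot\xi=\xi$, we have the $\mathfrak{sl}_2$-triple $(n\cdot\gamma^\vee,\xi,-n\cdot\theta\xi)$. Its first two members are real. They determine the third, which is therefore real too. Hence
$$\theta_z\xi=e^{-2\gamma(\ell(z))}\,n\cdot\theta\xi\in\mathfrak g .$$
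Thus the holomorphic map $t\mapsto\theta_{\psi(t)}\xi$ has real values, and so it is constantly $\tau_Y\xi$.

The same argument applies to $k\psi$ for $k\in K_Y$. By the two facts recalled before Proposition 3.5, $K_Y\cdot\mathfrak g^\gamma$ spans $\mathfrak n_Y$. So the involutions $\theta_{\psi(t)}$ and $\tau_Y$ agree on $\mathfrak n_Y$. Then they agree on $\tau_Y\mathfrak n_Y=\theta\mathfrak n_Y$, and hence on $\mathfrak s$.

For small $t$ write $\psi(t)=\exp(Z)z_Y$ with $Z$ small and $\tau_YZ=-Z$. Then $\theta_{\psi(t)}=e^{2\operatorname{ad}Z}\tau_Y$. So $e^{2\operatorname{ad}Z}$ is the identity on $\mathfrak s$, and $Z\in\mathfrak c_{\mathbb C}$. ∎

**Theorem 4.4.** *The holomorphic arc components of $\overline\Xi$ are the sets $g\mathcal B(Y,V)$. Those consisting of one point are the points of $\partial_d\Xi$.*

**Proof.** By Lemma 4.1 these sets are connected complex manifolds that partition $\overline\Xi$. So for the first assertion it suffices to show that a disc $\phi$ with $\phi(0)=\exp(iV)z_Y$ satisfies $\phi(t)\in\mathcal B:=\mathcal B(Y,V)$ for small $t$. For $V=0$ this follows from Lemmas 4.3 and 4.1. Let $V\ne0$.

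The elements $a_s=\exp(-sx)$ preserve $\mathcal B$, and $a_s\phi(0)\to z_Y$ as $s\to\infty$. Replacing $\phi$ by $a_s\phi$, we may assume that $V$ is small. In a chart at $z_Y$ we can then write, for small $t$,
$$\phi(t)=\exp(Z_+(t))\exp(Z_0(t))\exp(Z_-(t))\,z_Y .$$
Here $Z_+,Z_0,Z_-$ are holomorphic maps into $\mathfrak g_{\mathbb C}^{-\tau_Y}$, with values in the positive, zero and negative eigenspaces of $\operatorname{ad}x$. At $t=0$ they equal $iV,0,0$.

By Lemma 4.2(ii), $a_s\phi(t)$ stays bounded as $s\to\infty$. Hence so does $\exp(a_s\cdot Z_-)z_Y$. By (3.2) the unipotent matrices $\exp(2a_s\cdot Z_-)$ stay bounded, which forces $Z_-=0$. Therefore
$$\psi(t)=\exp(Z_0(t))z_Y=\lim_{s\to\infty}a_s\phi(t)$$
is a disc through $z_Y$. By Lemma 4.3, $\psi(t)\in C_{\mathbb C}z_Y$ for small $t$.

Write $Z_+=Z'+Z''$ with $Z'\in(\mathfrak s(1)\cap\mathfrak q_Y)_{\mathbb C}$ and $Z''\in(\mathfrak v+\mathfrak g(2))_{\mathbb C}$. The space $\mathfrak s(1)$ commutes with $\mathfrak w$, because $[\mathfrak s(1),\mathfrak v]\subseteq\mathfrak s^\perp\cap\mathfrak g(2)=0$. The point $\exp(Z'')\psi(t)$ lies in $Q_{\mathbb C}z_Y$ and is close to $\phi(0)$. By Lemma 4.1 it equals $q\exp(iW)z_{Y'}$ with $q\in Q$, $W\in J^+$ and $Y'\in F$. It remains to prove that $Z'=0$.

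Write $Z'=S+iT$ with $S,T\in\mathfrak s(1)\cap\mathfrak q_{Y'}$. The bracket $[S,T]$ lies in $\mathfrak g(2)\cap\mathfrak h_{Y'}$. It commutes with $S,T,W$, and its complex multiples fix $z_{Y'}$. So
$$\phi(t)=q\exp(S)\exp(i(T+W))z_{Y'} .$$
By Proposition 3.3, $T+W\in\Gamma_{Y'}$. Hence also
$$T=\lim_{s\to\infty}e^s\,a_s\cdot(T+W)\in\Gamma_{Y'} .$$
The element $\exp(i\pi x)$ is the image of $-1\in\mathrm{Sl}(2,\mathbb R)$. It lies in $H_{Y'}$ and maps $T$ to $-T$. So $\pm T\in\Gamma_{Y'}$, and $T=0$ by Proposition 3.3. The holomorphic map $Z'$ thus has real values and vanishes at $0$. Hence $Z'=0$.

Finally let $Y\in\overline\Omega$. Then $\mathfrak a\cap\mathfrak c$ is the annihilator of the roots with $\alpha(Y)=\frac\pi2$, and it is maximal abelian in $\mathfrak c\cap\mathfrak p$. So $F=\{Y\}$ exactly when $Y$ is a vertex, and in that case $C\subseteq K_Y$. By (4.1), $\mathcal B(Y,V)$ is a point if and only if $Y$ is a vertex and $V=0$. ∎

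This proves Theorem D.

## 5. Further results for non-simply connected groups

Let $Z$ be a central subgroup of $G_{\mathbb C}$, and let $G'$ be the image of $G$ in $G_{\mathbb C}/Z$. The complexification of $X$ attached to $G'$ is $X'_{\mathbb C}=Z\backslash X_{\mathbb C}$. Let $p:X_{\mathbb C}\to X'_{\mathbb C}$ be the finite covering map and $\Xi'=p(\Xi)$ the crown. Then $\overline{\Xi'}=p(\overline\Xi)$. If $X_{\mathbb C}'$ is simply connected, then $p$ is an isomorphism and nothing changes.

**Theorem 5.1.** *Suppose that $X'_{\mathbb C}$ is not simply connected.*

*(i) $\mathcal A(\Xi')=\mathbb C$.*

*(ii) Two distinct points of $\overline\Xi$ with the same image under $p$ lie in symmetric boundary orbits. In particular $\partial\Xi'=p(\partial\Xi)$, Theorem C holds for $G'$, and Theorem B lists the non-symmetric orbits in $\partial\Xi'$ without repetition.*

**Proof.** Let $c\in Z$ act non-trivially on $X_{\mathbb C}$. Since $c$ is central and lies in $K\exp(i\mathfrak a)K$, we have $co=\exp(i\pi\omega)o$ for some $\omega\in\mathfrak a\setminus\{0\}$. For every such $\omega$ the element $\exp(2\pi i\omega)=c\theta(c)^{-1}$ is central. So $\alpha(\omega)\in\mathbb Z$ for all $\alpha\in\Sigma$.

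(i) Choose $\omega$ of minimal norm. We may add coroots to $\omega$, so $|\alpha(\omega)|\le1$ for all $\alpha$. For $g\in G$, the holomorphic map $t\mapsto p(g\exp(t\omega)o)$ has period $i\pi$ and sends the strip $|\operatorname{Im}t|<\frac\pi2$ into $\Xi'$. Its composition with $f\in\mathcal A(\Xi')$ is bounded and continuous on $\mathbb C$, and holomorphic off a discrete family of lines. By the theorems of Morera and Liouville it is constant. Since $K\cdot\omega$ spans $\mathfrak p$, the function $f$ is constant on $X$, and hence on $\Xi'$.

(ii) Suppose that $z$ and $cz$ lie in $\overline\Xi$. Let $g\in G$ satisfy $gz\in\mathcal U$. Then $\ell(cgz)=\ell(gz)+i\pi\omega$ for an $\omega$ as above. Both $Y=\operatorname{Im}\ell(gz)$ and $Y+\pi\omega$ lie in $\overline\Omega$. So $|\alpha(\omega)|\le1$ for all $\alpha$, and $\alpha(Y)=-\frac\pi2$ whenever $\alpha(\omega)=1$. The latter roots span $\mathfrak a^*$. Hence $Y=-\frac\pi2\omega$ is a vertex as in Theorem 3.8.

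For any disc $\phi$ with $\phi(0)=z$, the maximum principle now shows that $\ell\circ g\phi$ is constant, for each such $g$. By Lemma 1.1(ii), $\phi$ is constant. By Theorem 4.4, $z\in Gz_{Y'}$ for a vertex $Y'$, and (1.2) gives $Y\in\mathcal WY'$. So the orbit of $z$ is symmetric, and likewise that of $cz$. The last assertions follow because a covering preserves isotropy algebras, dimensions and total reality. ∎

**Remark 5.2.** For $G'=\mathrm{SO}(5,\mathbb C)$ the distinguished boundary is a single orbit, but $\mathcal A(\Xi')=\mathbb C$. So connectedness of the distinguished boundary does not by itself imply minimality, as is suggested in [GiKr02a, Sect. 2]. For simple groups the exact condition is that the complexified symmetric space be simply connected.
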